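\documentclass[preprint,12pt]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZFC}{\ensuremath{\mathsf{ZFC}}}
\newcommand{\SP}{\ensuremath{\mathsf{SP}}}
\newcommand{\ISP}{\ensuremath{\mathsf{ISP}}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\pcf}{pcf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Hull}{Hull}

\begin{document}

\begin{frontmatter}

\title{Exact hypotheses for the slender tree properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

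\begin{abstract}
We show that, for every $\lambda\geq\kappa$, Mitchell's collapse of $\kappa$ forces $\ISP(\kappa,\lambda)$ if and only if $\kappa$ is $\lambda$-ineffable.
It forces $\SP(\kappa,\lambda)$ if $\kappa$ is $\lambda$-Shelah, and this is optimal for $\lambda=\lambda^{<\kappa}$ below the next weakly inaccessible cardinal.
In \ZFC, we prove that $\SP(\kappa,2^\lambda)$ implies $\ISP(\kappa,\lambda)$ unless there is a measurable cardinal in $[\kappa,\lambda]$, so the global forms of the two principles at $\omega_2$ are equiconsistent.
Both principles fail at the successor of every singular cardinal.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A regular uncountable cardinal $\kappa$ is strongly compact exactly if all $P_\kappa\lambda$-lists have cofinal branches~\cite{jech}, and supercompact exactly if they all have ineffable branches~\cite{magidor}.
Wei\ss~\cite{weiss} restricted these statements to slender lists and obtained principles $\SP(\kappa,\lambda)$ and $\ISP(\kappa,\lambda)$ that can hold at successor cardinals.
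His main theorem~\cite[Theorem~5.4]{weiss} says that $\ISP(\kappa,\lambda)$ holds once Mitchell's collapse has turned a $\lambda^{<\kappa}$-ineffable cardinal $\kappa$ into the successor of a regular uncountable cardinal $\tau$.
He also showed that $\lambda$-ineffability is necessary.
These two hypotheses are not equivalent~\cite{abe,usuba}, and the later treatments by Holy, L\"ucke, and Njegomir~\cite{hln} and by Jakob~\cite{jakob} assume $\lambda=\lambda^{<\kappa}$.
As for \SP, it is asserted in~\cite[Remark~2.6]{weiss} that the collapse preserves it, so that a strongly compact cardinal would suffice.
Lambie-Hanson and Stejskalov\'a~\cite{lhs} obtained a weakening of \SP\ from a strongly compact cardinal.

Our main result, Theorem~\ref{thm.main}, closes the gap for \ISP\ and supplies a corresponding theorem for \SP.
For every $\lambda$, the collapse forces $\ISP(\kappa,\lambda)$ if and only if $\kappa$ is $\lambda$-ineffable.
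It forces $\SP(\kappa,\lambda)$ if $\kappa$ has Carr's $\lambda$-Shelah property, and the converse holds if $\lambda=\lambda^{<\kappa}$ is below the next weakly inaccessible cardinal.

Two theorems of \ZFC\ accompany this.
Theorem~\ref{thm.SPISP} shows that $\SP(\kappa,2^\lambda)$ implies $\ISP(\kappa,\lambda)$ if there is no measurable cardinal in $[\kappa,\lambda]$.
In the absence of measurable cardinals, then, the principle that was designed to match strong compactness is equivalent to the one that matches supercompactness.
In particular, the preservation claim just mentioned is false.
Theorem~\ref{thm.singular} shows that $\tau$ has to be regular, whatever forcing is used.

\subsection*{Notation}

Throughout, $\kappa\geq\omega_2$ is regular and $\lambda\geq\kappa$ is a cardinal.
We write $P_\kappa X$ for the set of subsets of $X$ of size less than $\kappa$, and $\kappa_a$ for $a\cap\kappa$.
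Finite sets count as countable.
Every club in $P_\kappa\lambda$ contains the set of all $a$ closed under some function $F:P_\omega\lambda\to P_\kappa\lambda$, where closed means that $F(s)\subset a$ for all finite $s\subset a$.

A pair $V\subset W$ of models has the \emph{$\omega_1$-approximation property} if a subset $X\in W$ of $V$ belongs to $V$ whenever $X\cap z\in V$ for all $z\in V$ that are countable in $V$.
For conditions, $q\leq p$ means that $q$ is the stronger one.
After $\kappa$-cc forcing, every element of $P_\kappa\lambda$ is covered by one from the ground model, and every club in $P_\kappa\lambda$ contains a club of the ground model.

Results of~\cite{weiss} are numbered as in the arXiv version.

\section{From cofinal branches to ineffable branches}\label{sect.principles}

\begin{definition}[Wei\ss]
A \emph{$P_\kappa X$-list} is a sequence $D=\langle d_a\mid a\in P_\kappa X\rangle$ with $d_a\subset a$.
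\begin{itemize}
\item $D$ is \emph{slender} if for all large enough $\theta$ there are club many $M\in P_\kappa H_\theta$ such that $d_{M\cap X}\cap b\in M$ for all countable $b\subset X$ with $b\in M$.
\item $d\subset X$ is a \emph{cofinal branch} if every $x\in P_\kappa X$ is contained in some $a$ with $d_a\cap x=d\cap x$.
\item $d\subset X$ is an \emph{ineffable branch} if $d_a=d\cap a$ for stationarily many $a$.
\end{itemize}
$\SP(\kappa,\lambda)$ states that all slender $P_\kappa\lambda$-lists have cofinal branches, and $\ISP(\kappa,\lambda)$ that they all have ineffable branches.
\end{definition}

By means of a bijection, these principles apply to $P_\kappa X$-lists whenever $|X|=\lambda$.
Since clubs lift and project, $H_\theta$ may be replaced in the definition of slenderness by any set $H\supset X$ that has all countable subsets of $X$ as elements.

We want to apply \SP\ to lists of functions with values in $\lambda$.
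For this, ordinals must be represented by sets in such a way that they cannot disappear in the passage to a branch.

\begin{definition}
Let $\langle g_\eta\mid\eta<\rho\rangle$ be a sequence of functions with a common domain $Z$.
A function $g$ on $Z$ is a \emph{limit} of the sequence if for every $x\in P_\kappa Z$ some $g_\eta$ agrees with $g$ on $x$.
The sequence is \emph{discrete} if for every limit $g$ there is $x\in P_\kappa Z$ such that $g_\eta\rest x=g\rest x$ for exactly one $\eta$.
We then say that $x$ \emph{isolates} $g$.
A \emph{code for $\rho$ on $Z$} is a discrete sequence of length $\rho$ of functions from $Z$ to $2$.
\end{definition}

The next lemma adapts the classical constructions of closed discrete subsets of powers of $\omega$, see Juh\'asz~\cite{juhasz} and Mycielski~\cite{mycielski}.

\begin{lemma}\label{lem.codes}
\begin{enumerate}
\item If there is no measurable cardinal in $[\kappa,\lambda]$, then $\lambda$ has a code on $P(\lambda)$.
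\item If there is no weakly inaccessible cardinal in $[\kappa,\lambda]$, then $\lambda$ has a code on $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, let $c_\eta(Y)=1$ if and only if $\eta\in Y$.
A limit agrees with a principal ultrafilter on any fewer than $\kappa$ sets, so it is the characteristic function of a $\kappa$-complete ultrafilter on $\lambda$.
The completeness of a nonprincipal one would be a measurable cardinal in $[\kappa,\lambda]$.
Hence the ultrafilter contains some $\{\eta\}$, and $\{\{\eta\}\}$ isolates the limit.

For the second part, we show by induction that every $\rho\leq\lambda$ has a code on $\lambda$.
Only $|\rho|$ matters, and for $\rho<\kappa$ the characteristic functions of singletons will do.
So let $\rho\geq\kappa$ be a cardinal.

It suffices to find a discrete sequence $\langle g_\eta\mid\eta<\rho\rangle$ on a set $Z\subset\lambda$ such that, for each $\alpha\in Z$, the values $g_\eta(\alpha)$ lie in a set $\Gamma_\alpha$ of size less than $\rho$.
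Indeed, let $\langle c^\alpha_\xi\mid\xi\in\Gamma_\alpha\rangle$ be a code on $\lambda$, and define $c_\eta$ on $Z\times\lambda$ by $c_\eta(\alpha,\beta)=c^\alpha_{g_\eta(\alpha)}(\beta)$.
Suppose $c$ is a limit of the $c_\eta$.
Each $c(\alpha,\cdot)$ is a limit of the $c^\alpha_\xi$, so it is isolated by some $x_\alpha$.
Let $g(\alpha)$ be the corresponding index.
For $y\in P_\kappa Z$, the function $c_\eta$ agrees with $c$ on $\bigcup_{\alpha\in y}\{\alpha\}\times x_\alpha$ if and only if $g_\eta\rest y=g\rest y$.
Thus $g$ is a limit of the $g_\eta$, and a set that isolates $g$ yields one that isolates $c$.
Finally, $|Z\times\lambda|=\lambda$.

If $\rho$ is singular, let $\langle\rho_i\mid i<\cf\rho\rangle$ be cofinal in $\rho$.
Let $g_\eta(0)$ be the least $i$ with $\eta<\rho_i$, and let $g_\eta(1+i)$ be $\eta$ if $\eta<\rho_i$ and $0$ otherwise.
A limit $g$ is isolated by $\{0,1+g(0)\}$.

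If $\rho=\gamma^+$, fix injections $s_\beta:\beta+1\to\gamma$ for $\beta<\rho$, and set
\[
g_\eta(\beta)=
\begin{cases}
\langle0,s_\beta(\eta)\rangle&\text{if }\eta\leq\beta,\\
\langle1,s_\eta(\beta)\rangle&\text{if }\beta<\eta.
\end{cases}
\]
Let $g$ be a limit.
If every value of $g$ had first coordinate $1$, the second coordinates would form an injection of $\rho$ into $\gamma$.
So some $g(\beta)$ has first coordinate $0$, and $\{\beta\}$ isolates $g$.
\end{proof}

Let $H\prec H_{\lambda^+}$ contain all ordinals $\leq\lambda$, and let all countable subsets of $H$ be elements of $H$.
Call $N\in P_\kappa H$ \emph{covering} if every countable subset of $N\cap\lambda$ is contained in a countable element of $N$.
The following lemma lets us ignore all other $N$.
This aspect of it is modeled on Krueger's theorem that guessing models are internally unbounded~\cite{krueger}.

\begin{lemma}\label{lem.functions}
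Suppose $\SP(\kappa,|H|)$ holds and $\lambda$ has a code on a set $Z\subset H$.
Let $Y\subset H$, and let $C\subset P_\kappa H$ be club.
For every covering $N\in C$ let $h_N:Y\cap N\to\lambda\cap N$ satisfy
\begin{equation}\label{eq.approx}
h_N\rest B\in N\quad\text{for all countable $B\in N$ with $B\subset\dom h_N$.}
\end{equation}
Then there is $h:Y\to\lambda$ such that every $x\in P_\kappa Y$ is contained in a covering $N\in C$ with $h_N\rest x=h\rest x$.
\end{lemma}

\begin{proof}
Let $\langle c_\eta\mid\eta<\lambda\rangle$ be the code, and let $K$ be the set of countable subsets of $\lambda$.
By passing to tagged copies, we regard $Y^+=Y\cup K\cup\{*\}$ as a disjoint union inside $H$.
We may assume that every $N\in C$ satisfies $\kappa,\lambda\in N$ and $\kappa_N\in\kappa$, and is elementary in $H$ with predicates for $Y$, $Z$, and the code.

We first define $h_N$ on $Y^+\cap N$ for all $N\in C$.
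If $N$ is covering, extend $h_N$ by the value $0$.
If it is not, choose $s_N:\omega\to N\cap\lambda$ whose range is not contained in any countable element of $N$.
Let $h_N(*)=1$, let $h_N$ vanish on $Y\cap N$, and for $b\in K\cap N$ let
\[
h_N(b)=s_N(n),\quad\text{where $n$ is least with $s_N(n)\notin b$.}
\]
Then~\eqref{eq.approx} still holds.
For if $B\in N$ is a countable subset of $K$, there is $n$ with $s_N(n)\notin\bigcup B$, and $h_N\rest B$ is definable from $B$ and the finite sequence $s_N\rest(n+1)\in N$.

For $N\in C$ put
\[
e_N=\{\langle y,z\rangle\in(Y^+\times Z)\cap N\mid c_{h_N(y)}(z)=1\}.
\]
For $u\in P_\kappa H-C$ choose $N\in C$ with $u\subset N$ and put $e_u=e_N\cap u$.
This list is slender.
To see this, let $N\in C$, let $b\in N$ be countable, and let $B\in N$ be the set of $y\in Y^+$ that occur as first coordinates in $b$.
Then $e_N\cap b$ is an element of $H$ that is definable from $b$ and $h_N\rest B$, so it lies in $N$.

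Let $e$ be a cofinal branch.
By the definition of the list, every $u\in P_\kappa H$ is contained in some $N\in C$ with $e_N\cap u=e\cap u$.
So for $y\in Y^+$ the characteristic function of $\{z\in Z\mid\langle y,z\rangle\in e\}$ is a limit of the code.
Let $x_y$ isolate it, and let $h(y)$ be the corresponding index.
Given $x\in P_\kappa Y^+$, take $u=x\cup\bigcup_{y\in x}\{y\}\times x_y$.
The resulting $N\in C$ satisfies $x\subset N$ and $h_N\rest x=h\rest x$.

If $h(*)=0$, then adding $*$ to $x$ ensures that $N$ is covering, and $h\rest Y$ is as required.
Suppose $h(*)=1$.
Then $h(b)\notin b$ for all $b\in K$.
Define $b_\xi=\{h(b_\zeta)\mid\zeta<\xi\}$ for $\xi<\omega_1$, so that the ordinals $h(b_\xi)$ are pairwise distinct.
As $\omega_1<\kappa$, a single $h_N$ agrees with $h$ at $*$ and at all $b_\xi$.
But then all $h(b_\xi)$ lie in the countable range of $s_N$, a contradiction.
\end{proof}

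Lambie-Hanson and Stejskalov\'a~\cite{lhs} observed that \SP\ yields models that guess subsets of small sets.
We now derive \ISP\ itself.
The device of recording, for each potential branch, a point at which it goes wrong comes from the theory of the Shelah property for inaccessible cardinals~\cite{carr1,carr2}.

\begin{theorem}\label{thm.SPISP}
Suppose there is no measurable cardinal in $[\kappa,\lambda]$.
Then $\SP(\kappa,2^\lambda)$ implies $\ISP(\kappa,\lambda)$.
\end{theorem}

\begin{proof}
Suppose $\langle d_a\mid a\in P_\kappa\lambda\rangle$ is slender and has no ineffable branch.
For $X\subset\lambda$ choose $F_X:P_\omega\lambda\to P_\kappa\lambda$ such that $d_a\neq X\cap a$ for all $a$ closed under $F_X$.
Let $H=H_{\lambda^+}$, so that $|H|=2^\lambda$.
Let $C$ be a club of $N\prec H$ such that $\kappa,\lambda\in N$, $\kappa_N\in\kappa$, $N$ is closed under $X\mapsto F_X$, and $d_{N\cap\lambda}\cap b\in N$ for all countable $b\in N$.
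If $N\in C$ and $X\in N\cap P(\lambda)$, then $N\cap\lambda$ is closed under $F_X$, so $d_{N\cap\lambda}\neq X\cap N$.

Let $Y=(\{0\}\times\lambda)\cup(\{1\}\times P(\lambda))$.
For covering $N\in C$, let $h_N(0,\cdot)$ be the characteristic function of $d_{N\cap\lambda}$ on $N\cap\lambda$, and let
\[
h_N(1,X)=\min\bigl((X\cap N)\mathbin{\triangle}d_{N\cap\lambda}\bigr).
\]
To check~\eqref{eq.approx}, let $B\in N$ be a countable subset of $Y$.
As $N$ is covering, there is a countable $b\in N$ with $b\subset\lambda$ that contains the values of $h_N\rest B$ and every $\alpha$ with $\langle0,\alpha\rangle\in B$.
For $\langle1,X\rangle\in B$ we have $h_N(1,X)=\min((X\cap b)\mathbin{\triangle}(d_{N\cap\lambda}\cap b))$.
So $h_N\rest B$ is definable from $B$, $b$, and $d_{N\cap\lambda}\cap b$, all of which lie in $N$.

Lemmas~\ref{lem.codes} and~\ref{lem.functions} now give a function $h:Y\to\lambda$.
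Let $X=\{\alpha<\lambda\mid h(0,\alpha)=1\}$ and $\eta=h(1,X)$.
Choose a covering $N\in C$ such that $h_N$ is defined and agrees with $h$ at $\langle1,X\rangle$ and at $\langle0,\eta\rangle$.
The first agreement says that $X$ and $d_{N\cap\lambda}$ differ at $\eta$, and the second says that they do not.
\end{proof}

\begin{corollary}\label{cor.equiconsistent}
The statements ``$\SP(\omega_2,\lambda)$ for all $\lambda$'' and ``$\ISP(\omega_2,\lambda)$ for all $\lambda$'' are equivalent if there is no measurable cardinal.
They are equiconsistent over \ZFC.
\end{corollary}

\begin{proof}
An ineffable branch is cofinal, so the first assertion follows from Theorem~\ref{thm.SPISP}.
If the first statement holds and $\mu$ is the least measurable cardinal, then the theorem gives $\ISP(\omega_2,\lambda)$ for all $\lambda<\mu$.
Hence $V_\mu$ satisfies the second statement.
\end{proof}

\section{The ineffable and the Shelah ideal}\label{sect.ideals}

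In this section $\kappa$ is inaccessible.

\begin{definition}
Let $A\subset P_\kappa\lambda$.
\begin{itemize}
\item $A$ is \emph{ineffable} if for every $P_\kappa\lambda$-list there is $d\subset\lambda$ with $d_a=d\cap a$ for stationarily many $a\in A$.
\item $A$ is \emph{Shelah} if for every sequence $\langle f_a\mid a\in A\rangle$ of functions $f_a:a\to a$ there is $f:\lambda\to\lambda$ such that every $x\in P_\kappa\lambda$ is contained in some $a\in A$ with $f_a\rest x=f\rest x$.
\end{itemize}
Let $I$ be the collection of sets that are not ineffable, and $J$ the collection of sets that are not Shelah.
We call $\kappa$ \emph{$\lambda$-ineffable} if $P_\kappa\lambda\notin I$, and \emph{$\lambda$-Shelah} if $P_\kappa\lambda\notin J$.
\end{definition}

Both $I$ and $J$ are normal, possibly improper, ideals containing the nonstationary sets~\cite{carr1,carr2}.
Since club many $a$ are closed under a pairing function and its inverses, the definitions apply equally to relations and functions of several variables.
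If $A$ is ineffable, then applying the definition to the graphs of the $f_a$ gives $f$ with $f_a=f\rest a$ for stationarily many $a\in A$.
Thus $J\subset I$.

For the ideal $I$, the first two parts of the next lemma are~\cite[Propositions~3.6 and~3.7]{weiss}.

\begin{lemma}\label{lem.good}
Let $g:P_\kappa\lambda\to P_\kappa\lambda$, and let $\Pb$ be a $\kappa$-cc forcing whose conditions are ordinals below $\lambda$.
Then all $a\in P_\kappa\lambda$ outside some set in $J$ have the following properties.
\begin{enumerate}
\item $\kappa_a$ is an inaccessible cardinal.
\item $g(z)\subset a$ for all $z\subset a$ with $|z|<\kappa_a$.
\item $\Pb\cap a$ is a $\kappa_a$-cc complete suborder of $\Pb$.
\end{enumerate}
\end{lemma}

\begin{proof}
We restrict ourselves to the club of $a$ for which $\kappa_a$ is an uncountable strong limit cardinal and compatibility in $\Pb\cap a$ agrees with compatibility in $\Pb$.

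Suppose $A\notin J$, and for $a\in A$ let $z_a\subset a$ have size less than $\kappa_a$.
Then there is $z$ such that $z_a=z$ for cofinally many $a\in A$.
For by normality we may assume that $|z_a|$ has a constant value $\rho$.
Let $f_a\rest\rho$ enumerate $z_a$, obtain $f$ from the Shelah property, and put $z=f''\rho$.

If the first property failed on a set outside $J$, we could take $z_a$ cofinal in $\kappa_a$, and an $a$ with $z_a=z$ and $\sup z\in a$ would be contradictory.
If the second did, we could take $z_a$ with $g(z_a)\not\subset a$, and then choose $a\supset g(z)$ with $z_a=z$.

Suppose the third property fails on $A\notin J$.
For $a\in A$ choose a maximal antichain $X_a$ of $\Pb\cap a$ that has size at least $\kappa_a$ or is not maximal in $\Pb$.
For $p\in\Pb\cap a$ let $f_a(p)\in X_a$ be compatible with $p$.
Obtain $f$ from the Shelah property and put $X=f''\Pb$.
Any two elements of $X$ lie in a common $X_a$, and every $p$ is compatible with $f(p)$.
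So $X$ is a maximal antichain of $\Pb$, and $|X|<\kappa$.
Choose $x\in P_\kappa\Pb$ with $f''x=X$, and then $a\in A$ with $x\subset a$, $|X|<\kappa_a$, and $f_a\rest x=f\rest x$.
Then $X\subset X_a$, so $X=X_a$, contrary to the choice of $X_a$.
\end{proof}

\section{The failure of \SP\ at successors of singular cardinals}\label{sect.singular}

Hachtman and Sinapova~\cite{hs} proved that $\ISP(\mu^+,2^\mu)$ fails if $\mu$ is a singular strong limit cardinal.
We remove the assumption on cardinal arithmetic and refute the weakest of the slender principles.
The list is built from the branches of a tree, as in the proof in~\cite{lhs} that \SP\ excludes weak Kurepa trees.
The tree comes from Shelah's pcf theory~\cite{shelah}, of which we use the following facts, see~\cite[Sections~2, 4, and~5]{am}.
Products are ordered pointwise.

\begin{enumerate}
\item[(a)] For singular $\mu$ there is a set $\fa\subset\mu$ of regular cardinals with $|\fa|^+<\min\fa$ and $\cf\prod\fa=\mu^+$.
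One takes the generator for $\mu^+$ in a set that carries a scale of length $\mu^+$.
\item[(b)] Let $\fb$ be a set of regular cardinals, and let $\rho$ be regular and uncountable with $|\fb|<\rho<\min\fb$.
Call an elementary submodel $N$ of a fixed large well-ordered $H_\Omega$ \emph{$\rho$-presentable} if $|N|=\rho$, $\rho+1\subset N$, and $N$ is the union of a continuous elementary chain $\langle N_i\mid i<\rho\rangle$ with $N_i\in N_{i+1}$.
As $N$ ranges over the $\rho$-presentable models with $\fb\in N$, there are at most $\max\pcf\fb=\cf\prod\fb$ functions of the form $\langle\sup(N\cap\theta)\mid\theta\in\fb\rangle$.
\end{enumerate}

\begin{theorem}\label{thm.singular}
If $\mu$ is singular and $\kappa=\mu^+$, then $\SP(\kappa,\lambda)$ fails for every $\lambda\geq\kappa$.
\end{theorem}

\begin{proof}
Choose $\fa$ as in~(a) with $\sup\fa$ minimal.
Then $\fa$ has no largest element, since removing it would lower the supremum without changing $\cf\prod\fa$.
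By minimality, $\cf\prod(\fa\cap\theta)\leq\mu$ for all $\theta\in\fa$.

Let $\rho=|\fa|^+$, and let $F$ be the set of functions $\langle\sup(N\cap\theta)\mid\theta\in\fa\rangle$ for $\rho$-presentable $N$ with $\fa\in N$.
Every element of $\prod\fa$ belongs to such an $N$, so $F$ is cofinal in $\prod\fa$.
Each such $N$ contains $\fa\cap\theta$ for all $\theta\in\fa$.
Hence by~(b) the tree
\[
T=\{\chi\rest(\fa\cap\theta)\mid\chi\in F,\ \theta\in\fa\}
\]
has size at most $\mu$.
We identify $T$ with a subset of $\mu$.

Let $\langle g_\beta\mid\beta<\kappa\rangle$ be cofinal in $\prod\fa$.
As $\cf\prod\fa=\kappa$, for every $\delta<\kappa$ there is $\chi_\delta\in F$ such that $\chi_\delta\not\leq g_\beta$ for all $\beta\leq\delta$.
Put $t_\delta=\{\chi_\delta\rest(\fa\cap\theta)\mid\theta\in\fa\}$, and for $a\in P_\kappa\lambda$ put $d_a=t_{\sup\kappa_a}\cap a$.

This list is slender.
Let $M$ be an elementary submodel of a large $H_\Omega$ that contains the objects above, with $\kappa_M=\delta\in\kappa$.
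Then $T\subset M$ and $d_{M\cap\lambda}=t_\delta$.
Let $b\in M$ be countable, and define $g\in M\cap\prod\fa$ by
\[
g(\theta)=\sup\{t(\theta)\mid t\in b\cap T,\ \theta\in\dom t\}.
\]
By elementarity, $g\leq g_\beta$ for some $\beta<\delta$.
If $b$ contained $\chi_\delta\rest(\fa\cap\theta)$ for cofinally many $\theta\in\fa$, we would have $\chi_\delta\leq g\leq g_\beta$.
So there is $t\in t_\delta$ such that $t_\delta\cap b$ consists of the elements of $b\cap T$ that are initial segments of $t$.
As $t\in M$, we get $t_\delta\cap b\in M$.

Suppose $d$ is a cofinal branch.
Applying the definition to the sets $\mu\cup\{\beta\}$ for $\beta<\kappa$, we see that $d\cap\mu=t_\delta$ for unboundedly many $\delta<\kappa$.
For these $\delta$, the functions $\chi_\delta$ are all the same.
This function lies below some $g_\beta$, which is impossible once $\delta\geq\beta$.
\end{proof}

\section{Consistency results}\label{sect.consistency}

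Let $\kappa$ be inaccessible in $V$, and let $I$ and $J$ be the ideals of section~\ref{sect.ideals} as computed in $V$.

\begin{definition}
Let $\Pb$ be a forcing whose conditions are ordinals below $\lambda$, and let $G\subset\Pb$ be $V$-generic.
A set $a\in(P_\kappa\lambda)^V$ is \emph{approximating} if $\Pb\cap a$ is a complete suborder of $\Pb$ and the following holds.
Whenever $X\in V[G]$ is a subset of $a$ such that $X\cap z\in V[G\cap a]$ for all $z\subset a$ that belong to $V[G\cap a]$ and are countable there, then $X\in V[G\cap a]$.
\end{definition}

The proof of the next theorem follows the plan of~\cite[Theorem~5.4]{weiss}, \cite{hln}, and~\cite{jakob}: slenderness places $d_a$ in a small intermediate model, and the large cardinal property is applied to names.
Those proofs use lists on an index set of size $\lambda^{<\kappa}$.
We build the required model from $a$ alone, and so never leave $P_\kappa\lambda$.

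\begin{theorem}\label{thm.preservation}
Let $\Pb$ be a $\kappa$-cc forcing whose conditions are ordinals below $\lambda$, let $G\subset\Pb$ be $V$-generic, and let $A\in V[G]$ be the set of approximating sets.
\begin{enumerate}
\item If $A$ is not contained in any element of $I$, then $V[G]\models\ISP(\kappa,\lambda)$.
\item If $A$ is not contained in any element of $J$, then $V[G]\models\SP(\kappa,\lambda)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $L$ be $I$ in the first case and $J$ in the second.
Let $p$ force that $\dot A$ is not contained in any element of $L$, and that $\dot D=\langle\dot d_a\mid a\in P_\kappa\lambda\rangle$ is slender, as witnessed by a club $\dot C\subset P_\kappa H_\theta$.
It suffices to find $r\leq p$ forcing that $\dot D$ has a branch of the required kind.

Work in $V$.
Fix a large regular $\Omega$, and let $\Hull$ denote the Skolem hull in a well-ordered $H_\Omega$ with constants for $\kappa,\lambda,\theta,\Pb,\dot D,\dot C$.
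For $z\in P_\kappa\lambda$ let $M_z=\Hull(z\cup P(z^3))$ and $g(z)=M_z\cap\lambda$.
As $\kappa$ is inaccessible, $|M_z|<\kappa$.
Call $a$ \emph{good} if $p\in a$ and $a$ has the three properties of Lemma~\ref{lem.good} for $g$ and $\Pb$.
The sets that are not good form an element of $J\subset L$.
For good $a$, let
\[
M^a=\bigcup\{M_z\mid z\subset a,\ |z|<\kappa_a\}.
\]
This union is directed, so $M^a\prec H_\Omega$.
Moreover $|M^a|<\kappa$, $M^a\cap\lambda=a$, and every subset of $a^3$ of size less than $\kappa_a$ is an element of $M^a$.

\begin{claim}\label{claim.small}
If $p\in G$ and $a$ is good and approximating, then $d_a\in V[G\cap a]$.
\end{claim}

\begin{proof}
Let $M=M^a[G]$, an elementary submodel of $H_\Omega^{V[G]}$.
Since $\Pb$ is $\kappa$-cc and $M^a\cap\kappa\in\kappa$, we have $M\cap V=M^a$.
So $M\cap\lambda=a$, and as $C\in M$, also $M\cap H_\theta^{V[G]}\in C$.

For $\sigma\subset\omega\times\Pb\times\lambda$ write
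\[
\sigma[G]=\{\alpha\mid\exists n\ \exists q\in G\ \langle n,q,\alpha\rangle\in\sigma\}.
\]
Let $z\subset a$ be a countable set of $V[G\cap a]$.
As $\Pb\cap a$ is $\kappa_a$-cc and $\kappa_a$ is regular and uncountable, $z=\sigma[G]$ for some $\sigma\in V$ with $\sigma\subset a^3$ and $|\sigma|<\kappa_a$.
Then $\sigma\in M^a$, so $z\in M$.
By slenderness, $d_a\cap z\in M$.

The set $d_a\cap z$ is countable, so by the $\kappa$-cc it equals $\sigma'[G]$ for some $\sigma'\in V$ of size less than $\kappa$.
By elementarity we can take $\sigma'\in M\cap V=M^a$.
Then $\sigma'\subset M^a$, so all conditions occurring in $\sigma'$ lie in $a$, and $d_a\cap z\in V[G\cap a]$.
Since $a$ is approximating, the claim follows.
\end{proof}

Let $B\in V$ be the set of good $a$ such that some extension of $p$ forces $a\in\dot A$.
By the choice of $p$ we have $B\notin L$.
By Claim~\ref{claim.small} we can choose in $V$, for each $a\in B$, a condition $p_a\leq p$ and a $\Pb\cap a$-name $\dot x_a$ such that $p_a$ forces $\dot d_a=\dot x_a$.
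Let $r_a\in\Pb\cap a$ be a reduction of $p_a$, so that every extension of $r_a$ in $\Pb\cap a$ is compatible with $p_a$.
Since $p\in a$ and $p_a\leq p$, we may take $r_a\leq p$.
By normality we may shrink $B$, keeping it outside $L$, so that $r_a$ has a constant value $r$.

For $a\in B$, $\alpha\in a$, and $q\in\Pb\cap a$, let $f_a(\alpha,q)=\langle q',i\rangle$, where $q'\leq q$ is a condition of $\Pb\cap a$ that decides ``$\alpha\in\dot x_a$'', and $i<2$ is the truth value it assigns.
As $B\notin L$, there is a function $f$ on $\lambda\times\Pb$ with the following property.
In the first case, $f_a\subset f$ for all $a$ in a stationary set $S\subset B$.
In the second case, for every $x\in P_\kappa\lambda$ there is $a\in B$ with $x\subset a$ such that $f_a$ agrees with $f$ on $x\times(\Pb\cap x)$.

In both cases, for fixed $\alpha$ the first coordinates of the values $f(\alpha,q)$ form a dense set.
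Choose $Q_\alpha\subset\Pb$ of size less than $\kappa$ such that those with $q\in Q_\alpha$ are predense.
Let $\dot d$ name the set of $\alpha<\lambda$ for which there are $q\in Q_\alpha$ and $q'\in\dot G$ with $f(\alpha,q)=\langle q',1\rangle$.

\begin{claim}\label{claim.agree}
Suppose $a\in B$, $\{\alpha\}\cup Q_\alpha\subset a$, and $f_a$ agrees with $f$ on $\{\alpha\}\times Q_\alpha$.
Then $p_a$ forces that $\alpha\in\dot d$ if and only if $\alpha\in\dot d_a$.
\end{claim}

\begin{proof}
Let $p_a\in G$.
There is at least one $q\in Q_\alpha$ such that $f(\alpha,q)=\langle q',i\rangle$ with $q'\in G$.
For every such $q$ we have $q'\in G\cap a$, so $i$ is the truth value of ``$\alpha\in d_a$''.
\end{proof}

In the first case, let $r'\leq r$, and let $E\subset P_\kappa\lambda$ be a club of $V$.
Choose $a\in S\cap E$ such that $r'\in a$ and $Q_\alpha\subset a$ for all $\alpha\in a$.
Then $r'$ is compatible with $p_a$, and by Claim~\ref{claim.agree} a common extension forces $\dot d\cap a=\dot d_a$.
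As every club of the extension contains such an $E$, the condition $r$ forces that $\dot d$ is an ineffable branch.

In the second case, let $r'\leq r$ and $x\in(P_\kappa\lambda)^V$.
Choose $a\in B$ for the set $x\cup\{r'\}\cup\bigcup_{\alpha\in x}Q_\alpha$.
Again $r'$ is compatible with $p_a$, and a common extension forces $\dot d\cap x=\dot d_a\cap x$.
As the sets $x\in V$ are cofinal in the $P_\kappa\lambda$ of the extension, $r$ forces that $\dot d$ is a cofinal branch.
\end{proof}

\begin{definition}\label{def.mitchell}
Let $\tau<\kappa$ be regular and uncountable.
An iteration $\langle\Pb_\nu\mid\nu\leq\kappa\rangle$ is a \emph{Mitchell iteration} for $\kappa$ and $\tau$ if
\begin{enumerate}
\item[(i)] $|\Pb_\nu|<\kappa$ for $\nu<\kappa$, direct limits are taken at all inaccessible $\eta\leq\kappa$, and $\Pb_\kappa$ is $\kappa$-cc,
\item[(ii)] for $\eta=0$ and for every inaccessible $\eta<\kappa$, it is forced that the pair $V[G_\eta]\subset V[G_\kappa]$ has the $\omega_1$-approximation property,
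\item[(iii)] $\Pb_\kappa$ preserves the cardinals up to $\tau$ and forces $\kappa=\tau^+$.
\end{enumerate}
\end{definition}

Such iterations exist for all $\kappa$ and $\tau$ by Mitchell's work~\cite{mitchell}, see~\cite[Theorem~5.2]{weiss}.
We also need the following consequence of~\cite[Proposition~2.2 and Theorem~5.7]{weiss}, see also~\cite{vw}.

\begin{theorem}\label{thm.pullback}
Suppose $\kappa$ is inaccessible in $V$, and $W$ is a $\kappa$-cc forcing extension of $V$ such that $V\subset W$ has the $\omega_1$-approximation property.
If $W\models\ISP(\kappa,\lambda)$, then $\kappa$ is $\lambda$-ineffable in $V$.
\end{theorem}

\begin{theorem}\label{thm.main}
Let $\kappa$ be inaccessible, let $G$ be $V$-generic for a Mitchell iteration for $\kappa$ and $\tau$, and let $\lambda\geq\kappa$ be any cardinal.
\begin{enumerate}
\item $V[G]\models\ISP(\kappa,\lambda)$ if and only if $\kappa$ is $\lambda$-ineffable in $V$.
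\item If $\kappa$ is $\lambda$-Shelah in $V$, then $V[G]\models\SP(\kappa,\lambda)$.
\item Suppose that in $V$ we have $\lambda^{<\kappa}=\lambda$ and there is no weakly inaccessible cardinal in $(\kappa,\lambda]$.
If $V[G]\models\SP(\kappa,\lambda)$, then $\kappa$ is $\lambda$-Shelah in $V$.
\end{enumerate}
\end{theorem}

\begin{proof}
By~(i) we may assume that the conditions of $\Pb=\Pb_\kappa$ are ordinals below $\kappa$, and then $\Pb\cap\eta=\bigcup_{\nu<\eta}\Pb_\nu$ for club many $\eta<\kappa$.
If $a\in(P_\kappa\lambda)^V$ and $\kappa_a$ is an inaccessible member of this club, then $\Pb\cap a=\Pb_{\kappa_a}$, so $a$ is approximating by~(ii).
By Lemma~\ref{lem.good}, this applies to all $a$ outside a set in $J\subset I$.
The first two parts therefore follow from Theorems~\ref{thm.preservation} and~\ref{thm.pullback}.

For the third part, let $\langle f_a\mid a\in P_\kappa\lambda\rangle\in V$ with $f_a:a\to a$, and work in $V[G]$.
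Here $\lambda^\omega=\lambda$, because countable subsets of $\lambda$ have names of size less than $\kappa$.
So there is $H\prec H_{\lambda^+}$ of size $\lambda$ as in Lemma~\ref{lem.functions}.
By~(iii) there is no weakly inaccessible cardinal in $[\kappa,\lambda]$, so by Lemma~\ref{lem.codes} there is a code for $\lambda$ on $\lambda$.

Every countable $b\subset\lambda$ is contained in some $b'\in(P_\kappa\lambda)^V$.
As $\kappa$ is inaccessible in $V$, there are fewer than $\kappa$ sets of the form $u\cap(b\times b)$ with $u\in V$.
Let $C$ be a club of $N\prec H$ such that, for all countable $b\subset\lambda$ with $b\in N$, we have $b'\subset N$ and all these sets $u\cap(b\times b)$ are elements of $N$.

Let $N\in C$ be covering, and put $a=N\cap\lambda$.
If $z\in V$ is countable, then $z\cap a\subset b$ for some countable $b\subset\lambda$ in $N$, and so $z\cap a=z\cap b'\in V$.
By~(ii) it follows that $a\in V$, and we may put $h_N=f_a$.
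If $B\subset\lambda$ is a countable element of $N$, choose a countable $b\subset\lambda$ in $N$ with $B\cup f_a''B\subset b$.
Then $f_a\cap(b\times b)\in N$, so $f_a\rest B\in N$.
This verifies~\eqref{eq.approx} for $Y=\lambda$.

Lemma~\ref{lem.functions} gives $h:\lambda\to\lambda$ such that every $x\in(P_\kappa\lambda)^V$ is contained in some $a\in V$ with $h\rest x=f_a\rest x$.
In particular $h\rest x\in V$ for all these $x$, so $h\in V$ by~(ii).
Thus $\kappa$ is $\lambda$-Shelah in $V$.
\end{proof}

\begin{remark}
If $\cf\lambda\geq\kappa$ and $\kappa$ is $\lambda$-ineffable, then $\lambda^{<\kappa}=\lambda$ by~\cite{johnson}.
The new case of the first part is therefore $\cf\lambda<\kappa$, an example being $\ISP(\omega_2,\aleph_\omega)$ from a $\kappa^{+\omega}$-ineffable cardinal.
Abe~\cite{abe} showed that $\lambda$-ineffability does not provably imply $\lambda^{<\kappa}$-ineffability, see also Usuba~\cite{usuba}.
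If $\kappa$ has the first property but not the second, then $\ISP(\kappa,\lambda)$ holds in $V[G]$ while $\ISP(\kappa,(\lambda^{<\kappa})^V)$ fails, so the earlier theorems do not apply.
The hypothesis of the second part is weaker than ineffability in consistency strength, again by~\cite{abe}.
\end{remark}

\begin{corollary}\label{cor.supercompact}
Let $\kappa$ and $G$ be as in Theorem~\ref{thm.main}, and suppose $V$ has no measurable cardinal above $\kappa$.
The following are equivalent.
\begin{enumerate}
\item $\kappa$ is supercompact in $V$.
\item $V[G]\models\ISP(\kappa,\lambda)$ for all $\lambda\geq\kappa$.
\item $V[G]\models\SP(\kappa,\lambda)$ for all $\lambda\geq\kappa$.
\end{enumerate}
\end{corollary}

\begin{proof}
By~\cite{magidor}, $\kappa$ is supercompact if and only if it is $\lambda$-ineffable for all $\lambda$.
So the first two statements are equivalent by Theorem~\ref{thm.main}.
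In $V[G]$, the cardinal $\kappa$ is a successor, and by the L\'evy--Solovay theorem no larger cardinal is measurable.
So the last two are equivalent by Theorem~\ref{thm.SPISP}.
\end{proof}

\begin{remark}
Magidor~\cite{identity} constructed a model in which the least measurable cardinal $\kappa$ is strongly compact.
Cutting it off at the next inaccessible cardinal, if there is one, we may assume that no cardinal above $\kappa$ is measurable.
Here $\SP(\kappa,\lambda)$ holds for all $\lambda$, but $\kappa$ is not supercompact.
By Corollary~\ref{cor.supercompact}, every Mitchell iteration destroys $\SP(\kappa,\lambda)$ for some $\lambda$, contrary to~\cite[Remark~2.6]{weiss}.
The principle obtained from a strongly compact cardinal in~\cite{lhs} concerns only lists whose slenderness is witnessed by a club closed under arbitrary unions of fewer than $\kappa$ sets, and is not affected.
\end{remark}

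\section{Conclusion}

The optimality proved here is optimality for Mitchell iterations.
It does not give inner models with the corresponding large cardinals, and Corollary~\ref{cor.equiconsistent} compares the strengths of \SP\ and \ISP\ without determining either.
Our results also concern one cardinal $\kappa$ at a time.
Mohammadpour and Veli\v{c}kovi\'c~\cite{mv} obtained \ISP\ at $\omega_2$ and $\omega_3$ simultaneously, and we have not extended this to longer intervals.
Theorem~\ref{thm.singular} does show that no such interval can contain $\aleph_{\omega+1}$.

We do not know whether the assumption on measurable cardinals can be dropped from Theorem~\ref{thm.SPISP} when $\kappa$ is a successor cardinal.
Any model in which \SP\ holds at $\omega_2$ for all $\lambda$ but \ISP\ does not must contain a measurable cardinal, and \ISP\ holds in it below the least one.

\end{document}
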